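\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbb{P}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}
\def\cO{{\mathcal O}}
\def\fg{{\mathfrak g}}\def\ft{{\mathfrak t}}\def\fc{{\mathfrak c}}
\def\fl{{\mathfrak l}}\def\fs{{\mathfrak s}}\def\fz{{\mathfrak z}}
\def\fsl{{\mathfrak{sl}}}\def\fgl{{\mathfrak{gl}}}
\def\fso{{\mathfrak{so}}}\def\fsp{{\mathfrak{sp}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[The discriminant formula for theta-representations]{A short proof of the discriminant formula for theta-representations}
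\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For certain cyclically graded Lie algebras, Benedetti and Manivel showed that the projective dual of the closed orbit in $\PP(\fg_1)$ is defined, on a Cartan subspace, by a product of roots. We give a short proof of their theorem. One differential, computed at a semisimple point, shows that the dual variety is a hypersurface, and irreducibility then forces its equation. The multiplicities and the degree follow with no information on the little Weyl group.
\end{abstract}

\maketitle

\section{Introduction}

The tangent hyperplanes to a projective variety $X$ sweep out its dual variety $X^\vee$. One expects $X^\vee$ to be a hypersurface, whose degree is then called the \emph{codegree} of $X$, but explicit equations are rare, even when $X$ is homogeneous \cite{GKZ}. Adjoint varieties are an exception. By a theorem of Tevelev \cite{Te}, the dual of the adjoint variety of a simple Lie algebra is defined by the invariant polynomial that restricts, on a Cartan subalgebra, to the product of the long roots.

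The Grassmannians $G(4,8)$ and $G(3,9)$ have codegrees $126$ and $120$ \cite{La}. Holweck and Oeding \cite{HO} obtained the equations of their duals by restricting the discriminants of $E_7$ and $E_8$. Benedetti and Manivel \cite{BM} then found the general statement, which concerns a simple Lie algebra with a cyclic grading $\fg=\bigoplus_{i\in\ZZ_m}\fg_i$. More recently, Benedetti, Faenzi and Marchesi \cite{BFM} showed that the discriminants of stable gradings with $\fg_0$ semisimple are free divisors, and gave determinantal equations for them. Our purpose is to give a simpler proof of the main theorem of \cite{BM}.

\begin{theorem}[Benedetti--Manivel]\label{thm_intro}
Consider a grading of order $m\in\{2,3,5\}$ and $\theta$-corank zero, with $\fg_0$ semisimple and $\fg_1$ irreducible. The dual of the closed orbit $X\subset\PP(\fg_1)$ is a hypersurface of $\PP(\fg_{-1})$, whose reduced equation $F$ is invariant. On a Cartan subspace of $\fg_{-1}$, and up to a constant,
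\[
F^{m-1}=\prod_{\beta\ \mathrm{long\ root}}\beta .
\]
In particular the codegree of $X$ is the number of long roots divided by $m-1$.
\end{theorem}

The precise version \cite[Theorem 5.2]{BM} attaches an orbit closure to any root, long or short. It is Theorem \ref{thm_main} below.

The original proof follows Tevelev's and has two halves. The first places $X^\vee$ inside the expected divisor, using Jordan decompositions and the conjugacy of Cartan subspaces in the centralizer of a nilpotent element. The second bounds $\dim X^\vee$ from below, using an auxiliary regular nilpotent element and a normalizer computation. The degrees are then read from the tables of little Weyl groups and of their classes of reflections.

We make two observations. First, the dimension of $X^\vee$ can already be seen at a general point of a root hyperplane, which is semisimple. This reduces the second half to one line of linear algebra. Second, the first half is then unnecessary: an irreducible invariant that vanishes on one hyperplane of a Cartan subspace can only vanish, on this subspace, along the conjugates of that hyperplane. Apart from textbook facts, we use only two results of Vinberg, recalled in Theorem \ref{thm_vinberg}, which are needed anyway to state the formula. We use neither Tevelev's theorem nor any result of \cite{BM}.

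Several ingredients are borrowed. Sweeping out $X^\vee$ from one conormal space is the method of \cite{Te,BM}, and the subalgebras $\fsl_m$ of Section \ref{sec_roots} were found in \cite{BM}. Passing to the centralizer of a hyperplane is a standard reduction \cite{DK,dGL,AS}, and so is viewing a root system over a cyclotomic field (see e.g.\ \cite{Re}). Irreducible factors of discriminants are studied by restriction to a Cartan subspace in \cite[Section 14]{BNS}. The tangent space argument of Proposition \ref{prop_closed} is Vinberg's, and serves the same purpose in \cite{BM}.

\medskip
\noindent{\bf Outline of the paper.}
Section \ref{sec_prelim} fixes the notation. In Section \ref{sec_roots} we determine the centralizer of a root hyperplane, and in Section \ref{sec_duality} we prove the duality formula. Section \ref{sec_examples} specializes it to closed orbits, which gives Theorem \ref{thm_intro}, and discusses examples and hypotheses.

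\section{Preliminaries on graded Lie algebras}\label{sec_prelim}

\subsection{Gradings}
Let $\fg$ be a complex simple Lie algebra with adjoint group $G$, let $\theta$ be an automorphism of order $m$, and let $\xi$ be a primitive $m$-th root of unity. For a $\theta$-stable subspace $V\subset\fg$, we write $V_i$ for the eigenspace of $\theta$ in $V$ with eigenvalue $\xi^i$. Let $G_0\subset G$ be the connected subgroup with Lie algebra $\fg_0$. The Killing form $(\,,)$ identifies $\fg_{-1}$ with the dual of $\fg_1$. So the dual of an irreducible subvariety of $\PP(\fg_1)$ lies in $\PP(\fg_{-1})$. Like any dual variety, it is irreducible and is not the whole space \cite[Chapter 1]{GKZ}.

\subsection{Invariants}
A \emph{Cartan subspace} $\fc\subset\fg_1$ is a maximal subspace of commuting semisimple elements. Its \emph{little Weyl group} is $W_\theta=N_{G_0}(\fc)/Z_{G_0}(\fc)$.

\begin{theorem}[Vinberg \cite{Vi}]\label{thm_vinberg}
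Let $\fc\subset\fg_1$ be a Cartan subspace.
\begin{enumerate}
\item The group $W_\theta$ is finite, restriction is an isomorphism $\CC[\fg_1]^{G_0}\simeq\CC[\fc]^{W_\theta}$, and this ring is a polynomial algebra.
\item The smallest algebraic subalgebra $\ft\subset\fg$ containing $\fc$ is the Lie algebra of a torus. One has $\ft=\bigoplus_{(i,m)=1}\ft_i$, with $\ft_1=\fc$ and all summands of the same dimension.
\end{enumerate}
\end{theorem}

Replacing $\theta$ by $\theta^{-1}$, the same holds for $\fg_{-1}$. The \emph{$\theta$-corank} is $\rank\fg-\dim\ft$. It vanishes exactly when $\ft$ is a Cartan subalgebra.

\section{Root hyperplanes and their centralizers}\label{sec_roots}

In this section and the next, \emph{$m$ is $2$, $3$ or $5$, the $\theta$-corank is zero, and $\fg_0$ is semisimple}. Let $R$ be the root system of $(\fg,\ft)$, with root spaces $\fg_\beta$, and let $E\subset\ft^\vee$ be its rational span. The automorphism $\theta$ acts on $R$ and $E$ by $\theta\beta=\beta\circ\theta^{-1}$.

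\subsection{Root hyperplanes}
Since $\ft_0=0$, we have $1+\theta+\cdots+\theta^{m-1}=0$ on $E$. As $m$ is prime, $E$ is a vector space over $K=\QQ(\xi)$, with $\xi$ acting as $\theta$.

\begin{lemma}\label{lem_K}
Restriction to $\ft_{-1}$ is injective on $E$. For $\alpha\in R$, the roots that vanish on the hyperplane $H_\alpha:=\ft_{-1}\cap\Ker\alpha$ of $\ft_{-1}$ are those of $R_\alpha:=R\cap K\alpha$.
\end{lemma}

\begin{proof}
The restriction map $E\to\ft_{-1}^\vee$ is $K$-linear, its image spans $\ft_{-1}^\vee$ over $\CC$, and $\dim_KE=\dim\ft/(m-1)=\dim\ft_{-1}$. So it sends every $K$-basis to a $\CC$-basis. Both claims follow.
\end{proof}

In particular the centralizer of $\ft_{-1}$ is $\ft$, so $\ft_{-1}$ is a Cartan subspace of $\fg_{-1}$. The same reasoning applies to $\ft_1$. Hence $\ft_1$, $\ft$ and $\ft_{-1}$ have the same normalizer and the same centralizer in $G_0$, and $W_\theta$ is also the little Weyl group of $\ft_{-1}$.

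\subsection{Centralizers}
Denote by $E_{i,j}$ the elementary $m\times m$ matrices, with indices in $\ZZ_m$.

\begin{prop}\label{prop_levi}
Let $\fl=\fz\oplus\fs$ be the centralizer of $H_\alpha$ in $\fg$, where $\fz$ is its center and $\fs=[\fl,\fl]$. Then $\fz_{-1}=H_\alpha$, and there is an isomorphism $\fs\simeq\fsl_m$ under which $E_{i,j}$ has degree $i-j$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_K}, $\fl$ is the $\theta$-stable Levi subalgebra with root system $R_\alpha$. So $\fz_{-1}=H_\alpha$, and $\fs$ has rank $\dim_\QQ K\alpha=m-1$. It has fewer than $m$ simple factors, so $\theta$ preserves each of them. The factor containing $\fg_\alpha$ thus contains every $\fg_{\theta^i\alpha}$ and has rank $m-1$. Hence $\fs$ is simple.

Since $\theta$ fixes no root and $\ft_0=0$, we have $\dim\fs_0=|R_\alpha|/m$. In particular $m$ divides $|R_\alpha|$. The types $B_2,B_4,C_4,D_4,F_4$ have $8,32,32,24,48$ roots, so they are excluded. A Levi subalgebra of type $G_2$ can only be $\fg$ itself, and then $\fg_0$ would be semisimple of dimension $4$, which is absurd. So $\fs\simeq\fsl_m$ and $\dim\fs_0=m-1$.

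Either $m=2$ or $\theta$ has odd order, so $\theta$ is inner on $\fs$. It is the conjugation by some $g\in\GL_m$ with $g^m=1$. The centralizer of $g$ in $\fgl_m$ has dimension $m$, so its eigenvalues are distinct, and $g=\diag(\xi,\xi^2,\ldots,\xi^m)$ in a suitable basis.
\end{proof}

\begin{remark}
Being inner, $\theta$ acts on $R_\alpha$ as an $m$-cycle of the Weyl group $\mathfrak S_m$. In a basis that diagonalizes $\ft\cap\fs$, the spaces $\fg_{\theta^i\alpha}$ are therefore spanned by the elementary matrices along an $m$-cycle, and these generate $\fsl_m$. So $\fs$ is the algebra denoted by $\fs_{[\alpha]}$ in \cite{BM}.
\end{remark}

\section{Projective duality}\label{sec_duality}

\subsection{The main statement}
Fix a root $\alpha$, write $H=H_\alpha$, and keep the notation of Proposition \ref{prop_levi}. The subalgebra $\fs_0$ is the diagonal Cartan subalgebra of $\fs$. Its root vectors in $\fs_1$ are the multiples of the matrices $E_{i+1,i}$. As in \cite{BM}, let $D\in\CC[\fg_{-1}]^{G_0}$ be the invariant whose restriction to $\ft_{-1}$ is the product of the linear forms in the $W_\theta$-orbit of $\alpha|_{\ft_{-1}}$.

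\begin{theorem}\label{thm_main}
Let $e\in\fs_1$ be a root vector for $\fs_0$, and let $X=\overline{G_0[e]}\subset\PP(\fg_1)$. Then $X^\vee$ is the hypersurface $\{D=0\}$. Its reduced equation $F$ is $G_0$-invariant, and up to a constant
\[
F|_{\ft_{-1}}=\prod_{H'\in W_\theta\cdot H}\lambda_{H'}^{\,m},
\]
where $\lambda_{H'}$ is a linear equation of the hyperplane $H'$.
\end{theorem}

\begin{proof}
We may suppose that $e=E_{i+1,i}$. An element of $\fl_{-1}=H\oplus\fs_{-1}$ can be written as
\[
x=h+\sum_{j\in\ZZ_m}x_jE_{j,j+1},\qquad h\in H,\ x_j\in\CC .
\]
Let $P\subset\fl_{-1}$ be the hyperplane $x_i=0$. It contains $H$, and it commutes with $e$, since $[E_{i+1,i},E_{j,j+1}]=0$ for $j\ne i$.

\medskip
\noindent{\bf The dual is a hypersurface.}
The orbit $G_0e$ is a cone, because $[\fs_0,e]=\CC e$. Its tangent space at $e$ is $[\fg_0,e]$, and
\[
([\fg_0,e],P)=(\fg_0,[e,P])=0 .
\]
So the cone over $X^\vee$ contains $P$, hence also $G_0P$. A general $y\in H$ is semisimple with centralizer $\fl$. The decomposition $\fg=[\fg,y]\oplus\fl$ reads, in degree $-1$,
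\begin{equation}\label{eq_slice}
\fg_{-1}=[\fg_0,y]\oplus\fl_{-1}.
\end{equation}
The differential at $(1,y)$ of the action map $G_0\times P\to\fg_{-1}$ has image $[\fg_0,y]\oplus P$, which has codimension one. Therefore $X^\vee$ is a hypersurface, and $G_0P$ is dense in its cone.

\medskip
\noindent{\bf Zeros on the Cartan subspace.}
Let $F$ be an irreducible equation of $X^\vee$. It is invariant, since $G_0$ is connected and semisimple. By Theorem \ref{thm_vinberg}, $f=F|_{\ft_{-1}}$ is an irreducible element of the polynomial algebra $\CC[\ft_{-1}]^{W_\theta}$, so it defines an irreducible hypersurface of $\ft_{-1}/W_\theta$. This hypersurface contains the image of $H$, as $H\subset P$. That image is itself a hypersurface, because the quotient map is finite. So the two coincide, and the zeros of $f$ are exactly the hyperplanes $H'\in W_\theta\cdot H$. By invariance they all have the same multiplicity.

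The same is true of $D|_{\ft_{-1}}$. Hence some power of $D$ is proportional to some power of $F$, first on $\ft_{-1}$ and then, by Theorem \ref{thm_vinberg}, on $\fg_{-1}$. This proves that $X^\vee=\{D=0\}$.

\medskip
\noindent{\bf The multiplicity.}
The torus $\exp(\fs_0)\subset G_0$ fixes $h$, and it multiplies $x_1,\ldots,x_m$ by arbitrary scalars with product one. So $F|_{\fl_{-1}}$ is a polynomial in $h$ and $p=x_1\cdots x_m$. Since it vanishes on $H$, we can write
\[
F|_{\fl_{-1}}=p\,Q(h,p).
\]
We claim that $Q(h,0)$ is not identically zero. Otherwise $x_i^2$ divides $F|_{\fl_{-1}}$, and $dF_x$ vanishes on $\fl_{-1}$ for all $x\in P$. By invariance it also vanishes on $[\fg_0,x]$. By \eqref{eq_slice}, these two spaces span $\fg_{-1}$ for $x=y$, hence for general $x\in P$. So $dF$ vanishes on $P$, hence on $G_0P$, hence on the whole hypersurface $F=0$. This is impossible since $F$ is irreducible.

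Finally $\ft_{-1}=H\oplus\CC v$, where $v$ spans $\ft_{-1}\cap\fs$. The matrix $v$ is semisimple and nonzero, and $v^m=p(v)\,\mathrm{Id}$, so $p(v)\ne0$. Therefore
\[
f(h+\tau v)=\tau^m\,p(v)\,Q\big(h,\tau^mp(v)\big)
\]
vanishes along $H$ to order exactly $m$.
\end{proof}

\begin{remark}
The polynomial $D$ need not be reduced. For $\fg_1=\wedge^3\CC^9$, the group $W_\theta$ contains $-1$, and $D$ is proportional to $F^2$. The degrees tabulated in \cite{BM} are those of $F$.
\end{remark}

\begin{remark}
The graded case is easier than Tevelev's. Without a grading one has $\fl=H\oplus\fsl_2$, and the centralizer of $e$ has codimension two in $\fl$. The differential at $y$ then has corank two, and one must move to the point $y+e$.
\end{remark}

\section{Examples}\label{sec_examples}

\subsection{Closed orbits}
We keep the hypotheses and the notation of Theorem \ref{thm_main}. When $R$ is simply laced, all roots count as long.

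\begin{prop}\label{prop_closed}
If $\alpha$ is long, the orbit $G_0[e]$ is closed in $\PP(\fg_1)$.
\end{prop}

\begin{proof}
Any two root vectors of $\fsl_m$, for any Cartan subalgebras, are conjugate, being nilpotent matrices of rank one. So $e$ is conjugate to a vector of $\fg_\alpha$. It thus lies in the minimal nilpotent orbit $\cO$, which is closed in $\fg\setminus\{0\}$. The closure $Y$ of $G_0e$ in $\fg_1\setminus\{0\}$ is contained in $\cO\cap\fg_1$, so for every $u\in Y$,
\[
T_uY\subset[\fg,u]\cap\fg_1=[\fg_0,u].
\]
Hence $\dim G_0u\ge\dim Y$ for every $u\in Y$, and $Y=G_0e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_intro}]
Since $\fg_1$ is irreducible, $\PP(\fg_1)$ contains only one closed orbit. By Proposition \ref{prop_closed}, all long roots give this same orbit $X$ in Theorem \ref{thm_main}, hence the same $F$. So $F$ vanishes on $H_\beta$ for every long root $\beta$. As $W_\theta$ preserves the lengths of the roots, Theorem \ref{thm_main} shows that $F|_{\ft_{-1}}$ is the product of the $m$-th powers of the equations of these hyperplanes. Each of them is cut out by exactly $m(m-1)$ roots, those of $R_\beta$, and all of these are long. The formula follows.
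\end{proof}

For instance, the gradings $E_7=\fsl_8\oplus\wedge^4\CC^8$ and $E_8=\fsl_9\oplus\wedge^3\CC^9\oplus\wedge^6\CC^9$ give the codegrees $126$ and $240/2$ of $G(4,8)$ and $G(3,9)$. The gradings of $E_8$ of orders $2$ and $5$ give the codegrees $240$ and $240/4$ of the spinor variety $OG(8,16)_+$ and of $\PP^4\times G(2,5)$.

\subsection{Products of quadrics}
The proof of Theorem \ref{thm_main} uses the vanishing of the corank only through Proposition \ref{prop_levi}, and it never uses that $\fz$ is abelian. It applies to any hyperplane $H$ of a Cartan subspace of $\fg_{-1}$ whose general element has centralizer $\fz\oplus\fs$, a sum of graded ideals with $\fz_{-1}=H$ and with $\fs\simeq\fsl_m$ graded as above. This confirms a codegree formula expected in \cite[Section 6.2]{BM}. That the answer is independent of $b$ for large $b$ is a special case of a result of \cite{OSV}.

\begin{coro}
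For $3\le a\le b$, the Segre product of two smooth quadrics of dimensions $a-2$ and $b-2$ has codegree $4\binom a2$.
\end{coro}

\begin{proof}
Take $m=2$ and $\fso_{a+b}=(\fso_a\times\fso_b)\oplus(\CC^a\otimes\CC^b)$. The diagonal $a\times b$ matrices $\diag(t_1,\ldots,t_a)$ form a Cartan subspace, on which $W_\theta$ acts by signed permutations, including all those with an even number of sign changes. A general element of $H=\{t_1=t_2\}$ has centralizer $H\oplus\fso_{b-a}\oplus\fsl_2$. Here $\fso_{b-a}$ has degree zero, and $\fsl_2$ is nontrivially graded and corresponds to a long root. As in Proposition \ref{prop_closed}, $X$ is the closed orbit, that is, the product of the two quadrics. Its dual has equation $\prod_{i<j}(t_i^2-t_j^2)^2$ on the Cartan subspace.
\end{proof}

\subsection{The semisimplicity hypothesis}
Section 5 of \cite{BM} assumes that the image of $G_0$ in $\GL(\fg_1)$ is semisimple. This is equivalent to our assumption, since an element of $\fg_0$ that commutes with $\fg_1$ belongs to $\ft_0=0$.

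The assumption cannot simply be dropped. For $\fg=\fsl_2$ and $m=2$, the dual of $X$ is one point of $\PP^1$, while $D=x_1x_2$ vanishes at two points. What remains true without it, except possibly for $G_2$ with $m=3$, is that $X^\vee$ is an irreducible component of $\{D=0\}$. Indeed, Proposition \ref{prop_levi} and the first step of the proof of Theorem \ref{thm_main} are unaffected. Moreover $D|_{\fl_{-1}}$ is a polynomial in $h$ and $p$ that vanishes on $H$. So $D$ vanishes on $P$, and therefore on $X^\vee$.

\end{document}
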